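\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem{problem}{Problem}

\newcommand{\Sub}{\mathord{\mathrm{Sub}}}
\newcommand{\BSub}{\mathord{\mathrm{BSub}}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title[Subalgebras determine an orthomodular lattice]{A Short Proof that Subalgebras Determine an Orthomodular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harding and Navara \cite{HN} proved that every isomorphism between the posets of Boolean subalgebras of two orthomodular lattices, or between their lattices of subalgebras, is induced by an isomorphism of the orthomodular lattices. We prove both results, with their uniqueness statements, by one short argument about subalgebras with four and eight elements. Sachs's theorem on Boolean algebras is not used, and is obtained as a special case.
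\end{abstract}

\maketitle

\section{Introduction}

Sachs \cite{Sachs} proved that an isomorphism between the subalgebra lattices of two Boolean algebras comes from an isomorphism of the algebras. Harding and Navara \cite[Theorems~4.1 and~4.2]{HN} extended this to orthomodular lattices (\textsc{oml}s), both for the poset $\BSub(L)$ of Boolean subalgebras of an \textsc{oml} $L$ and for the lattice $\Sub(L)$ of all its subalgebras. Their result has been applied to recover the Jordan structure of a von Neumann algebra from its abelian subalgebras \cite{DH}.

The proof in \cite{HN} begins with Sachs's theorem, which rests on order-theoretic descriptions of the subalgebras given by ideals and by principal ideals. This yields an isomorphism on each block, and these isomorphisms are glued by a case analysis of the intersections of blocks. The passage to $\Sub(L)$ uses the structure of the free \textsc{oml} on two generators.

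Constantin and D\"oring \cite{CD} later gave a direct reconstruction for atomic \textsc{oml}s. Harding, Heunen, Lindenhovius and Navara \cite{HHLN} gave one for orthoalgebras, again starting from Sachs's description of the subalgebras given by ideals. They regard the Boolean subalgebras with 4, 8 and 16 elements as points, lines and planes, and recover an element as a \emph{direction}, which records the lines in which it is an atom and those in which it is a coatom. They also show that for orthomodular posets the planes can be found from the points and lines. Harding and Lindenhovius \cite[Section~2]{HL} simplify the notion of a direction in that setting. They compare two lines through a point by means of a plane containing them, and draw on \cite{HHLN} for the existence of directions and for the reconstruction.

We take from \cite{HHLN,HL} the language of points and lines, and the idea of asking whether an element is an atom or a coatom of a line. What we add is Lemma~\ref{lem:key}, which compares two lines by collinearity alone and has a direct proof of a few sentences. With it, the required isomorphism is given by one formula on the whole \textsc{oml}. We need no results about ideals, no planes, no gluing of blocks, and no free algebras.

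The second section contains three elementary lemmas, the third proves the theorem, and the fourth comments on the scope of the method. The proofs use only the definition of an \textsc{oml}, for which see \cite{Kalmbach}, and the most basic facts about Boolean algebras.

\section{Basic observations on points and lines}

Throughout, $L$ and $M$ are \textsc{oml}s and, as in \cite{HN}, we assume $0\neq 1$. Elements $a,b$ are \emph{orthogonal} if $a\leq b'$. The orthomodular law says that $a\leq b$ implies $a\vee(a'\wedge b)=b$. A \emph{block} is a maximal Boolean subalgebra. Both $\Sub(L)$ and $\BSub(L)$ are ordered by inclusion.

\begin{defn}
A \emph{point} of $L$ is a subalgebra $\pt{a}=\{0,a,a',1\}$ with $a\neq 0,1$. A \emph{line} is a Boolean subalgebra with eight elements. A point $p$ is \emph{on} a line $x$ if $p\subseteq x$, and two points are \emph{collinear} if they are on a common line.
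\end{defn}

By an atom of a line we mean an atom of that Boolean algebra, which need not be an atom of $L$. The points on a line with atoms $a,b,c$ are $\pt{a},\pt{b},\pt{c}$. So for a point $p$ on a line $x$ we may set
\[
p_x=\mbox{the unique atom of $x$ that belongs to $p$.}
\]

Our first lemma is standard; compare \cite[Lemma~2.5]{HN}.

\begin{lemma}\label{lem:order}
Let $a,b\in L-\{0,1\}$.
\begin{enumerate}
\item $a<b$ iff $a$ and $b'$ are distinct atoms of some line.
\item If $\pt{a}\neq\pt{b}$, these points are collinear iff $a$ is comparable to $b$ or to $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $a<b$ and put $c=a'\wedge b$. Then $a\vee b'=c'$, and the orthomodular law gives $a\vee c=b$ and $b'\vee c=a'$. In particular $c\neq 0$. So $a,b',c$ are non-zero and the join of any two is the orthocomplement of the third. Taking joins therefore embeds the power set of $\{a,b',c\}$ in $L$, and the image is a line with these atoms. The converse is clear.

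(2) If $a$ is comparable to $b$ or $b'$, the inequality is strict and (1) applies. Conversely, distinct atoms of a line are orthogonal, so if the points are collinear then one of $a,a'$ lies beneath one of $b,b'$.
\end{proof}

Points and lines can be recognized by counting.

\begin{lemma}\label{lem:count}
A subalgebra $x$ of $L$ is a point iff it has exactly two subalgebras, and is a line iff it has exactly five.
\end{lemma}

\begin{proof}
A point has two subalgebras and a line has five. If $x$ has elements $0<a<b<1$, then it contains a line by Lemma~\ref{lem:order}(1) applied to $x$. So it is a line or has more than five subalgebras. Otherwise, distinct elements of $x-\{0,1\}$ have join $1$ and meet $0$, so the subalgebras of $x$ correspond to arbitrary sets of points of $x$. Their number is then never five, and is two only if $x$ is a point.
\end{proof}

A point $\pt{a}$ does not distinguish $a$ from $a'$, but each line through it selects one of the two as an atom. The next lemma tells us when two lines select differently.

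\begin{lemma}\label{lem:key}
Let $x,y$ be distinct lines through a point $p$. Then $p_x\neq p_y$ iff every point on $x$ is collinear with every point on $y$.
\end{lemma}

\begin{proof}
Put $a=p_x$, and suppose first that $p_y=a'$. The other atoms of $x$ lie beneath $a'$ and the other atoms of $y$ lie beneath $a$. So each of the former is orthogonal to each of the latter, and their points are collinear by Lemma~\ref{lem:order}(2). The remaining point $p$ is on both lines.

Now suppose $p_y=a$. Some atom $b$ of $x$ lies beneath no atom of $y$. Otherwise, for each $t\in y$, the join $s$ of the atoms of $x$ beneath $t$ would satisfy $s\leq t$ and $s'\leq t'$. This would give $t=s\in x$, hence $y\subseteq x$ and $y=x$. By symmetry, some atom $d$ of $y$ lies beneath no atom of $x$.

Neither $b$ nor $d$ equals $a$. Let $e$ be the third atom of $y$. By their choice, $b$ and $d$ are incomparable. So are $b$ and $d'$, since $b\leq d'$ would give $b\leq a'\wedge d'=e$, and $d'\leq b$ would give $a\leq b$. By Lemma~\ref{lem:order}(2), the points $\pt{b}$ and $\pt{d}$ are not collinear.
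\end{proof}

\begin{examp}
In the power set of $\{1,2,3,4\}$, write a line by listing its atoms. The lines $12|3|4$ and $1|2|34$ select different elements of the point $\pt{12}$, and the five points on them are pairwise collinear. The lines $1|2|34$ and $1|3|24$ both select $\{1\}$ from their common point, and $\pt{34}$ is not collinear with $\pt{24}$.
\end{examp}

\section{Main results}

\begin{thm}[Harding and Navara]\label{thm:main}
Let $L,M$ be \textsc{oml}s, and let $\varphi$ be an order isomorphism from $\BSub(L)$ to $\BSub(M)$, or from $\Sub(L)$ to $\Sub(M)$. Then some \textsc{oml}-isomorphism $\varphi^*\colon L\to M$ maps each $z$ in the domain of $\varphi$ onto $\varphi(z)$, that is, $\varphi^*[z]=\varphi(z)$. If $L$ has no four-element block, there is only one such isomorphism.
\end{thm}

\begin{proof}
Each of these posets contains all subalgebras of its members. So by Lemma~\ref{lem:count}, $\varphi$ restricts to a bijection between the points of $L$ and $M$, and to one between their lines. Hence it preserves collinearity in both directions. For lines $x,y$ through a point $p$, Lemma~\ref{lem:key} then gives
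\[
p_x=p_y\quad\mbox{iff}\quad \varphi(p)_{\varphi(x)}=\varphi(p)_{\varphi(y)},
\]
the case $x=y$ being trivial. Thus, for each point $p$, the rule
\begin{equation}\tag{$*$}
\varphi^*(p_x)=\varphi(p)_{\varphi(x)}\qquad\mbox{for all lines $x$ through $p$}
\end{equation}
is a well-defined, one-one partial map from $p-\{0,1\}$ to $\varphi(p)-\{0,1\}$. Extend it to a bijection between these two-element sets.

As $p$ varies, these complementary pairs partition $L-\{0,1\}$ and $M-\{0,1\}$. Setting $\varphi^*(0)=0$ and $\varphi^*(1)=1$, we obtain a bijection $\varphi^*\colon L\to M$ that preserves orthocomplementation and has $\varphi^*[p]=\varphi(p)$ for every point $p$. A subalgebra is the union of $\{0,1\}$ and the points it contains, and $p\subseteq z$ iff $\varphi(p)\subseteq\varphi(z)$. So $\varphi^*[z]=\varphi(z)$ for all $z$ in the domain of $\varphi$.

By $(*)$, $\varphi^*$ maps the atoms of each line $x$ onto the atoms of $\varphi(x)$, and every line of $M$ is some $\varphi(x)$. So for $a,b\neq 0,1$, Lemma~\ref{lem:order}(1) shows that $a<b$ iff $\varphi^*(a)<\varphi^*(b)$. Thus $\varphi^*$ is an order isomorphism preserving orthocomplementation, hence an \textsc{oml}-isomorphism.

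For uniqueness, any isomorphism inducing $\varphi$ takes $p_x$ to an atom of $\varphi(x)$ belonging to $\varphi(p)$. So it satisfies $(*)$, and agrees with $\varphi^*$ on every point that is on a line. If $L$ has no four-element block, each point $\pt{a}$ is properly contained in a Boolean subalgebra, of which $a,a'$ cannot both be atoms. Then $0<c<a$ or $0<c<a'$ for some $c$, and $\pt{a}$ is on a line by Lemma~\ref{lem:order}(1).
\end{proof}

\begin{coro}[\cite{HN,Sachs}]
Either of the posets $\BSub(L)$ and $\Sub(L)$ determines the \textsc{oml} $L$ up to isomorphism. In particular, Boolean algebras with isomorphic subalgebra lattices are isomorphic.
\end{coro}

\begin{rmk}
The only freedom in the construction is at the points on no line, and these are exactly the four-element blocks. At each of them either bijection will do. So if $L$ has $\kappa$ such blocks, exactly $2^\kappa$ isomorphisms induce $\varphi$.
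\end{rmk}

\begin{rmk}
The statement for $\BSub$ is known to hold for orthomodular posets \cite[Remark~4.4]{HN}, and our proof covers this case unchanged. Every join in Lemmas~\ref{lem:order} and~\ref{lem:key} is a finite orthogonal join, and every meet is the orthocomplement of one. Lemma~\ref{lem:count} is needed only when $x$ is Boolean.
\end{rmk}

\section{Conclusions}

The theory in \cite{HHLN} goes beyond Theorem~\ref{thm:main} in ways that our argument does not replace. It characterizes the posets that arise, and it applies to all orthoalgebras. The proof of Lemma~\ref{lem:key} uses that joins and meets in a line are joins and meets in the whole structure, and this can fail in an orthoalgebra. Indeed, points and lines alone do not determine an orthoalgebra \cite[Remark~5.20]{HHLN}.

The papers \cite{HHLN,HL} also lift certain partial maps between sets of points to homomorphisms, under conditions stated in terms of planes. Our proof uses that $\varphi$ preserves non-collinearity as well as collinearity, so it does not apply to such maps as it stands.

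\begin{problem}
For orthomodular posets, find a comparably short proof of these lifting results that refers only to points and lines.
\end{problem}

\end{document}
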